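# Sharp recovery thresholds for compressed sensing with the diamond norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kliesch, Kueng, Eisert and Gross showed that the diamond norm is at least as good a regularizer as the nuclear norm at the *extremal* matrices, where the two norms agree after normalization. Their evidence that it is better was numerical.

We prove that it is better and determine by how much. Extremality turns out to be necessary for their inclusion of descent cones, and we characterize when the inclusion is strict. For Gaussian measurements of a real or Hermitian $d\times d$ matrix of rank $r\ll d$, the nuclear norm has its phase transition at $6rd$. We give upper and lower bounds on the corresponding constant of the diamond norm at every extremal matrix. The bounds coincide for unitary basis changes and for Pauli channels, and asymptotically for random channels. For unitary channels the constant is $5.649\ldots$. For channels with localized noise it drops to $2$, and this threefold gain is the largest possible. For all these channels, diamond norm minimization succeeds, to leading order, as soon as the data single out the channel among all channels.

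## 1 Introduction

A real $d\times d$ matrix of rank $r\ll d$ has about $2rd$ degrees of freedom. Recovering it from Gaussian measurements by nuclear norm minimization takes about $6rd$ measurements [6, 7, 9]. This number is the statistical dimension of a descent cone, so it can be lowered by finding a regularizer whose descent cone is smaller.

Kliesch, Kueng, Eisert and Gross [1] proposed the diamond norm for this purpose, in a rescaled form that they call the square norm. They characterized the extremal operators, at which the square norm equals the nuclear norm. They also proved that at these operators the descent cone of the square norm lies inside that of the nuclear norm. The square norm therefore inherits the bound $6rd$. Their simulations showed a real gain, and they posed the problem of proving guarantees for the square norm directly. They also observed that, for quantum channels, the diamond norm performs about as well as reconstructions that impose complete positivity and trace preservation.

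The characterization of extremal operators has since received other proofs and extensions [2, 3, 4]. Guarantees for physically motivated measurements were proved in Ref. [5], where the guarantee for the diamond norm is again inherited from the nuclear norm. We know of no earlier proof that the diamond norm lowers a recovery threshold. Two neighbouring lines of work ask different questions. Ref. [15] constructs tailored observables, of which $5n^2-3n-4$ identify an $n$-dimensional unitary channel among all channels. Refs. [16, 17] count uses of a channel rather than linear measurements.

In this work we compute the descent cone of the square norm at all extremal operators and bound its statistical dimension from both sides. The answer is governed by a scalar variational problem for the semicircle law. We apply it to unitary basis changes and to process tomography. In the Gaussian model, this accounts for both numerical observations of Ref. [1].

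The upper bound uses the polarity method of Refs. [6, 7, 9], together with a spectral estimate from free probability [11, 12]. The lower bound uses a weighted Lanczos iteration. The idea of revealing a Gaussian matrix one vector at a time is taken from Refs. [13, 14].

## 2 Preliminaries

### 2.1 Operators and signal models

Let $\mathcal V=\mathbb C^n$, $\mathcal W=\mathbb C^N$ and $d=nN$. We write $\|\cdot\|_*$, $\|\cdot\|_F$ and $\|\cdot\|$ for the nuclear, Frobenius and spectral norms. Scalars also denote multiples of the identity. The *square norm* of $X\in\mathrm L(\mathcal W\otimes\mathcal V)$ is
$$\|X\|_\square=\max\{\|(1\otimes A)X(1\otimes B)\|_*:\ \|A\|_F=\|B\|_F=\sqrt n\}\ \ge\ \|X\|_* .$$
If $X$ is the Choi matrix of a map $M$, then $\|X\|_\square=n\|M\|_\diamond$. We call $X\ne0$ *extremal* if $\|X\|_\square=\|X\|_*$. By [1, Theorem 7], this holds exactly when
$$\operatorname{Tr}_{\mathcal W}\sqrt{XX^*}=\operatorname{Tr}_{\mathcal W}\sqrt{X^*X}=\|X\|_*/n. \tag{1}$$

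We treat three signal models at once. Each is a real vector space of dimension $\kappa d^2$.

| Signals | $\kappa$ | $q$ | $\hat X$ |
|---|---|---|---|
| complex Hermitian matrices | 1 | 1 | $X$ |
| real matrices | 1 | 2 | $\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$ |
| complex matrices | 2 | 2 | $\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$ |

The self-adjoint operator $\hat X$ acts on $\mathcal H=\mathcal H_1\oplus\dots\oplus\mathcal H_q$, where each block is a copy of $\mathcal W\otimes\mathcal V$. We identify the signal space with the space $\mathcal E$ of all $\hat X$, equipped with $\langle Y,Z\rangle=\operatorname{Tr}YZ$. In the real model, all auxiliary vectors and operators below are real.

Let $\mathcal B$ be the space of direct sums $R=\rho_1\oplus\dots\oplus\rho_q$ of self-adjoint operators on $\mathcal V$. Such an $R$ acts on $\mathcal H_j$ as $1_{\mathcal W}\otimes\rho_j$. The dimension $b$ of $\mathcal B$ satisfies $\kappa n^2\le b\le\kappa n(n+1)$. We write $\tau$ for the trace on $\mathcal B$ normalized by $\tau(1)=1$, and we set
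$$(x,x')=\tau(xx'),\qquad\|x\|_2^2=(x,x).$$
For a self-adjoint $Y$ on $\mathcal H$, let $\mathrm DY\in\mathcal B$ collect the partial traces $\operatorname{Tr}_{\mathcal W}$ of its diagonal blocks. Then $\langle R,Y\rangle=qn\,(R,\mathrm DY)$, and Eq. (1) reads $\mathrm D|\hat X|=\|X\|_*/n$.

Throughout, $r$ is the rank of $X$. The projectors onto the positive and negative spectral subspaces of $\hat X$ are $\Pi_\pm$. We put $\Pi=\Pi_++\Pi_-$ and $S=\Pi_+-\Pi_-$. Note that $\Pi$ is block diagonal with blocks of rank $r$, and that $S\in\mathcal E$.

### 2.2 Convex recovery from Gaussian measurements

Given data $y=\mathcal A(X)+e\in\mathbb R^m$ with $\|e\|_F\le\eta$, one minimizes a norm $f(X')$ subject to $\|\mathcal A(X')-y\|_F\le\eta$. The *descent cone* of $f$ at $X$ is generated by all $H$ with $f(X+H)\le f(X)$. Its polar cone is generated by the subdifferential $\partial f(X)$ [8].

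The *statistical dimension* of a convex cone $\mathscr C$ with polar $\mathscr C^\circ$ is
$$\delta(\mathscr C)=\mathbb E\operatorname{dist}^2(g,\mathscr C^\circ),$$
where $g$ is a standard Gaussian vector. We call $\mathcal A$ *Gaussian* if its $m$ components are independent standard Gaussian real-linear functionals on the signal space.

**Proposition 1** (Phase transition [7, Theorem 7.1], [8, Section 3]). *Let $\mathcal A$ be Gaussian, let $\mathscr C$ be a convex cone with statistical dimension $\delta$, and let $t>0$.*

1. *If $\mathscr C$ is the descent cone of $f$ at $X$, then with probability at least $1-e^{-t^2/2}$ every minimizer is within Frobenius distance $2\eta/(\sqrt{m-1}-\sqrt\delta-t)_+$ of $X$.*
2. *If $m\le\delta-t$, then $\ker\mathcal A\cap\mathscr C\ne\{0\}$ with probability at least $1-C_1e^{-C_2t^2/(\delta+t)}$, where $C_1,C_2>0$ are absolute constants.*

The cone in part 2 need not be closed, since it can be approximated from within by polyhedral cones.

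We write $\mathscr D_\square$ and $\mathscr D_*$ for the descent cones of the two norms at $X$, and $\delta_\square$, $\delta_*$ for their statistical dimensions.

The Choi matrices of channels form the set $\mathrm{CPT}=\{X\succeq0:\operatorname{Tr}_{\mathcal W}X=1\}$. For $X\in\mathrm{CPT}$ in the Hermitian model, let $\delta_{\rm CPT}$ be the statistical dimension of the cone generated by $\mathrm{CPT}-X$. This is the threshold at which the data determine $X$ among all channels. All elements of $\mathrm{CPT}$ are extremal and have square norm $n$, so $\delta_{\rm CPT}\le\delta_\square$.

## 3 Results

Our first result holds in all dimensions. It involves the subspace
$$\mathcal L=\{R\in\mathcal B:\ \Pi RS=SR\Pi\},$$
which always contains the identity.

**Theorem 2** (The descent cone). *Let $X\ne0$.*

1. *The inclusion $\mathscr D_\square\subset\overline{\mathscr D_*}$ holds if and only if $X$ is extremal.*
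2. *If $X$ is extremal, then*
$$\mathscr D_\square^\circ=\{Z\in\mathcal E:\ -R\preceq Z\preceq R\text{ and }Z\Pi=RS\text{ for some }R\in\mathcal B\}. \tag{2}$$
3. *If $X$ is extremal, then the two descent cones have the same closure if and only if $\dim\mathcal L=1$. Otherwise $\delta_\square<\delta_*$. In particular, $\delta_\square<\delta_*$ whenever $n\ge2$ and either $X\succeq0$ or $r\le n$.*

The "if" direction of part 1 is [1, Corollary 8]. Part 2 is an application of complementary slackness in the spirit of Refs. [1, 4].

The size of the gain depends on two parameters of an extremal operator,
$$\gamma=\frac{n}{rN}=\frac{n^2}{rd},\qquad\qquad\theta=\lambda_{\min}(T),\quad\text{where } T=\frac nr\,\mathrm D\Pi .$$
Lemma 8 shows that
$$0<\gamma\le\frac{\|X\|_*}{r\|X\|}\le\theta\le1. \tag{3}$$
We call $X$ *balanced* if $\theta=1$. By Eq. (3), this includes all extremal operators with equal non-zero singular values, and so all extremal operators of rank one.

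Let $\mu(f)=\frac1{2\pi}\int_{-2}^2f(\xi)\sqrt{4-\xi^2}\,\mathrm d\xi$ be the semicircle average and let $\operatorname{Var}$ be the corresponding variance. Define
$$\varphi(\gamma)=\inf_{u}\Big\{2+\big(\mu(u)+\mu(1/u)\big)^2+2\operatorname{Var}(u)-2\sqrt{2\gamma}\,\mu(\xi u)\Big\}, \tag{4}$$
where $u$ ranges over the positive continuous functions on $[-2,2]$. The appendix identifies the minimizer as the root of a cubic equation. It also shows that $\varphi$ is continuous on $[0,1]$ and satisfies
$$6-\gamma\le\varphi(\gamma)\le6-\gamma/3,\qquad 5.649<\varphi(1)<5.650. \tag{5}$$

In our main theorem, $o(1)$ denotes a quantity that tends to zero as $r/d\to0$, uniformly in $n$, $N$ and $X$.

**Theorem 3** (Number of measurements). *In each signal model, every extremal operator of rank $r$ satisfies*
$$\theta\,\varphi(\gamma)+(1-\theta)(2-\gamma)-o(1)\ \le\ \frac{\delta_\square}{\kappa rd}\ \le\ \varphi(\theta\gamma)+o(1). \tag{6}$$
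*For $X\in\mathrm{CPT}$ in the Hermitian model, the same bounds hold for $\delta_{\rm CPT}$.*

*Proof idea.* For the nuclear norm, the multiplier $R$ in Eq. (2) must be a scalar. For the square norm it is a matrix, which can be fitted to a given Gaussian matrix. The condition $\pm Z\preceq R$ limits the fit. Asymptotically it allows $R/\sqrt d=u(s)+\mu(1/u)$, where $s$ is a Wigner matrix extracted from the Gaussian matrix. Optimizing over $u$ gives Eq. (4). For the lower bound, we turn the solution of the dual scalar problem into an explicit descent direction. Section 6 contains the full proof.

For $n=1$ the square norm is the nuclear norm, and Theorem 3 returns the known value $\delta_*=(6+o(1))\kappa rd$. Together with Eqs. (3) and (5), we obtain the following.

**Corollary 4** (Comparison with the nuclear norm). *Every extremal operator satisfies*
$$2+3\gamma-o(1)\le\frac{\delta_\square}{\kappa rd}\le6-\frac{\gamma^2}3+o(1).$$
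*If $r/d\to0$ and $\theta\to1$, then $\delta_\square=(\varphi(\gamma)+o(1))\,\kappa rd$.*

Thus the square norm cannot gain more than a factor of three at low rank. It attains this factor when most of the rank comes from a small subspace of $\mathcal V$.

**Theorem 5** (Localized rank). *Consider a sequence of extremal operators with $r/d\to0$. Suppose that $X$ commutes with $1\otimes E$ for an orthogonal projector $E$ on $\mathcal V$, and that*
$$\operatorname{rank}E=o(n),\qquad\operatorname{rank}\big(X(1\otimes E^\perp)\big)=o(r).$$
*Then $\delta_\square=(2+o(1))\kappa rd$, and hence $\delta_\square/\delta_*\to1/3$.*

## 4 Applications to low-rank matrix recovery

Taking $t$ to be a small multiple of $\sqrt m$ in part 1 of Proposition 1, and of $rd$ in part 2, turns Theorem 3 into a recovery statement.

**Corollary 6** (Stable recovery and its limit). *For every $\varepsilon>0$ there are constants $\alpha,C,C'>0$ with the following property. Let $X$ be extremal with $r\le\alpha d$, and let $\mathcal A$ be Gaussian.*

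1. *If $m\ge(\varphi(\theta\gamma)+\varepsilon)\kappa rd$, then with probability at least $1-e^{-C'm}$ square norm minimization recovers $X$ up to Frobenius error $C\eta/\sqrt m$.*
2. *If $m\le(\theta\varphi(\gamma)+(1-\theta)(2-\gamma)-\varepsilon)\kappa rd$, then with probability at least $1-Ce^{-C'rd}$ the operator $X$ is not the unique minimizer, even for $\eta=0$.*

Part 1 replaces the constant $6$ that accompanies [1, Proposition 10] by $\varphi(\theta\gamma)$. Part 2 shows that this constant is optimal for balanced operators. In the setting of Theorem 5, stable recovery needs only $(2+\varepsilon)\kappa rd$ measurements. To leading order, this is the dimension of the manifold of rank-$r$ signals.

## 5 Applications to the recovery of linear maps on operators

In this section $N=n\to\infty$, so that $d=n^2$ and $\gamma=1/r$.

### 5.1 Unitary basis changes

For unitaries $U$ and $V$, the map $Y\mapsto UYV$ has an extremal Choi matrix of rank one. The threshold for diamond norm minimization is therefore
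$$(5.649\ldots+o(1))\,\kappa n^2,$$
compared with $(6+o(1))\kappa n^2$ for the nuclear norm. By Theorem 2, the inequality $\delta_\square<\delta_*$ already holds for every $n\ge2$.

### 5.2 Quantum process tomography

We work in the Hermitian model with Kraus rank $r=o(n^2)$. If $\theta\to1$, Theorem 3 gives
$$\frac{\delta_\square}{rn^2}=\varphi(1/r)+o(1),\qquad\frac{\delta_{\rm CPT}}{rn^2}=\varphi(1/r)+o(1).$$
Above this threshold, diamond norm minimization finds the channel without imposing positivity or trace preservation. Below it, with high probability, a different channel produces exactly the same data.

**Pauli channels.** Here $\Pi$ is a sum of $r$ maximally entangled rank-one projectors, so $\theta=1$ for any error probabilities.

**Random channels.** Let the Kraus operators $A_1,\dots,A_r$ be the blocks of a Haar-random isometry $\mathcal V\to\mathcal W\otimes\mathbb C^r$. Then $\|X\|^{1/2}$ is the maximum of $\|\sum_ie_iA_i\|_F$ over unit vectors $e\in\mathbb C^r$. For fixed $e$, this is a $1$-Lipschitz function of the isometry with mean square $n/r$. By concentration on the unitary group [18, Chapter 5], it exceeds $(1+\varepsilon)\sqrt{n/r}$ with probability at most $e^{-C\varepsilon^2d}$. A union bound over an $\varepsilon$-net of size $(3/\varepsilon)^{2r}$ gives $\|X\|\le(1+o(1))n/r$ with probability tending to one. Since $\|X\|_*=n$, the rank is $(1-o(1))r$, and $\theta\to1$ by Eq. (3).

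**Decay of one level.** Let $(e_j)$ be the standard basis and $2\le r\le n$. Consider the Kraus operators
$$A_1=1-e_1e_1^*,\qquad A_j=\frac{e_je_1^*}{\sqrt{r-1}}\quad(2\le j\le r).$$
For $r\to\infty$, Theorem 5 applies with $E=e_1e_1^*$. The diamond norm then needs $(2+o(1))rn^2$ measurements, a third of what the nuclear norm needs. The lower bound in Theorem 3 shows that $\delta_{\rm CPT}$ has the same asymptotics.

## 6 Proofs

We first collect the scalar, algebraic and probabilistic ingredients. We then prove Theorem 2, the two halves of Theorem 3, and Theorem 5.

### 6.1 Auxiliary statements

The first lemma is proved in the appendix.

**Lemma 7** (Optimal profile). *For $0\le\gamma\le1$, the infimum in Eq. (4) is attained at a non-decreasing $1$-Lipschitz function $u:[-2,2]\to[\frac23,2]$. For $\gamma=0$ one has $u\equiv1$. Put*
$$\bar u=\mu(u),\quad c=\mu(1/u),\quad a=\bar u+c,\quad\nu=\operatorname{Var}(u),\quad\omega=a/u^2 .$$
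*Then $1\le\bar u\le1.12$, $a\ge2$, $0<\omega\le5$, and $x-(x-\bar u)^2\ge\frac13$ for all $x\in[\frac23,2]$. Moreover, $\mu(\omega)=a$, $\mu(\sqrt\omega)=\sqrt a\,c$, and*
$$4ac-\sqrt{2\gamma}\,\mu(\xi\omega)-a^2-\tfrac12\operatorname{Var}(\omega)=\varphi(\gamma)-2+\gamma. \tag{7}$$

We extend $u$ and $\omega$ continuously to $\mathbb R$, keeping them constant on either side of $[-2,2]$.

Let $\mathcal T=\{Z\in\mathcal E:\Pi^\perp Z\Pi^\perp=0\}$. This space has dimension $\kappa r(2d-r)$, and the orthogonal projection onto it is $P_{\mathcal T}Z=Z-\Pi^\perp Z\Pi^\perp$. Define
$$\Lambda:\mathcal L\to\mathcal T,\qquad\Lambda R=RS+SR-\Pi RS .$$
For $Z\in\mathcal E$ and $R\in\mathcal B$ we have
$$Z\Pi=RS\iff R\in\mathcal L\text{ and }P_{\mathcal T}Z=\Lambda R. \tag{8}$$
Indeed, the left side makes $\Pi RS$ self-adjoint and determines $P_{\mathcal T}Z$, while $(\Lambda R)\Pi=RS$ for $R\in\mathcal L$.

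Define a positive semidefinite operator $K$ on $\mathcal L$ by
$$\langle\Lambda x,\Lambda x'\rangle=qr\,(x,Kx').$$
Finally, let $\mathcal L_0=\{z\in\mathcal B:\Pi z\Pi=0\}$. This subspace lies in $\mathcal L$ and has codimension at most $2r^2$ in $\mathcal B$.

**Lemma 8** (Spectrum of $K$). *For extremal $X$, Eq. (3) holds, $K\succeq\theta$ on $\mathcal L$, and $\operatorname{Tr}K\le2b$. For $\alpha\in\mathbb R$ and $z\in\mathcal L_0$,*
$$(\alpha+z,K(\alpha+z))=\alpha^2+2\tau(Tz^2). \tag{9}$$
*In particular, at least $b-2r^2$ eigenvalues of $K$ are at least $2\theta$.*

*Proof.* We have $\tau(T)=1$, so $\theta\le1$. Applying $\mathrm D$ to $|\hat X|\preceq\|X\|\Pi$ gives $\theta\ge\|X\|_*/(r\|X\|)$.

For $Y\succeq0$ on $\mathcal W\otimes\mathcal V$, the operator $N^{-1}1\otimes\operatorname{Tr}_{\mathcal W}Y$ is the average of the $N^2$ conjugates of $Y$ by the Weyl operators on $\mathcal W$. One of them is $Y$ itself, so $Y\preceq N\,1\otimes\operatorname{Tr}_{\mathcal W}Y$. Taking $Y=\sqrt{X^*X}$ gives $\|X\|\le N\|X\|_*/n$, which completes Eq. (3).

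For $x\in\mathcal L$ we have $\|\Lambda x\|_F^2=2\|x\Pi\|_F^2-\|\Pi x\Pi\|_F^2$ and $\|x\Pi\|_F^2=qr\,\tau(Tx^2)$. Therefore
$$\tau(Tx^2)\le(x,Kx)\le2\tau(Tx^2).$$
The left inequality gives $K\succeq\theta$. An orthonormal basis $(x_i)$ of $\mathcal B$ satisfies $\sum_ix_i^2=b$, so the right inequality gives $\operatorname{Tr}K\le2b$.

For $z\in\mathcal L_0$ the right inequality is an equality, and $\Lambda z=zS+Sz$ is orthogonal to $\Lambda1=S$. This proves Eq. (9). The last claim follows from the min-max principle. ∎

From now on, $K$ and all its powers, including negative ones, are extended by zero to $\mathcal L^\perp\subset\mathcal B$.

Let $G$ be the centred Gaussian element of $\mathcal E$ with covariance $q/\kappa$ times the identity. Then $G$ is a GUE matrix or the dilation of a matrix with independent Gaussian entries, in each case with entry variance one. For every convex cone $\mathscr C\subset\mathcal E$,
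$$\frac{\delta(\mathscr C)}{\kappa rd}=\frac{\mathbb E\operatorname{dist}^2(G,\mathscr C^\circ)}{qrd}. \tag{10}$$

By the Gaussian Poincaré inequality, this distance has variance at most $2$. Suppose that it is bounded by a random variable $\Delta\geq 0$ on an event of probability $p$. The Cauchy–Schwarz inequality then gives $p\,\mathbb E\operatorname{dist}(G,\mathscr C^\circ)\le(\mathbb E\Delta^2)^{1/2}+\sqrt2$. Hence, if $p\to1$ and $d\to\infty$,
$$\frac{\delta(\mathscr C)}{\kappa rd}\le(1+o(1))\frac{\mathbb E\Delta^2}{qrd}+o(1). \tag{11}$$

**Lemma 9** (Spectral edge). *Let $Y\succ0$ be a deterministic block diagonal operator on $\mathcal H$. Suppose that each block of $Y^{-1}$ has trace at most $c'd$. For fixed $\varepsilon>0$, the probability that $\pm G/\sqrt d\preceq Y+c'+\varepsilon$ tends to one as $d\to\infty$, uniformly in $Y$ and $c'$.*

*Proof.* Let $\Gamma$ be a centred self-adjoint Gaussian matrix of size $D$ and let $A_0$ be deterministic and self-adjoint. Put $\sigma^2=\|\mathbb E\Gamma^2\|$, and let $v^2$ be the norm of the covariance matrix of the entries of $\Gamma$. The spectral inclusion theorem of [11, Section 2.1] and Lehner's formula [12] give, for every $Y\succ0$ and with probability at least $1-e^{-t^2}$,
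$$\lambda_{\max}(A_0+\Gamma)\le\lambda_{\max}\big(A_0+Y+\mathbb E[\Gamma Y^{-1}\Gamma]\big)+C\big(\sqrt{v\sigma}\,(\log D)^{3/4}+vt\big).$$
Take $A_0=-Y$, $\Gamma=\pm G/\sqrt d$ and $t=d^{1/4}$. Then $\sigma=1$, $v^2\le2/d$ and $\mathbb E[\Gamma Y^{-1}\Gamma]\preceq c'$. ∎

We now extract a Wigner matrix $s\in\mathcal B$ from $G$. Its component in $\mathcal L$ is defined by
$$\sqrt d\,\langle G,\Lambda x\rangle=qrd\sqrt\gamma\,(s,K^{1/2}x)\qquad\text{for all }x\in\mathcal L. \tag{12}$$
By the definition of $K$, this component is an isotropic Gaussian with variance $1/(\kappa n^2)$ in each direction. We complete it with an independent Gaussian of the same variance on $\mathcal L^\perp$.

The $q$ blocks of $s$ are then independent GOE or GUE matrices with limiting spectral law $\mu$. The pair $(s,P_{\mathcal T}G)$ is independent of $\Pi^\perp G\Pi^\perp$. We will repeatedly use that a Lipschitz function on $\mathbb R$ keeps its Lipschitz constant in the norm $\|\cdot\|_2$ when applied to self-adjoint matrices.

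By compactness and the continuity of $\varphi$, it suffices to prove Theorem 3 along sequences in a fixed model with
$$r/d\to0,\qquad\gamma\to\gamma_0,\qquad\theta\to\theta_0 .$$
Note that $r^2/n^2=r/(d\gamma)$. So if $\gamma_0>0$, then $r=o(n)$ and $n\to\infty$.

**Lemma 10** (Averages). *Let $f$ be bounded and Lipschitz. Suppose that $\gamma_0>0$ or that $f$ is constant.*

1. *If $f$ is non-decreasing, then $\mathbb E(s,K^{1/2}f(s))\ge\sqrt{2\theta}\,\mu(\xi f)-o(1)$.*
2. *If $f$ is non-increasing, then $\mathbb E(s,K^{-1/2}f(s))\le2^{-1/2}\mu(\xi f)+o(1)$.*
3. *$\theta\,\mathbb E(f(s),K^{-1}f(s))\le\mu(f)^2+\frac12\operatorname{Var}(f)+o(1)$.*

*Proof.* For constant $f$, use $\mathbb Es=0$ and $\theta K^{-1}\preceq1$.

Now let $\gamma_0>0$, and let $P$ project $\mathcal B$ onto the elements with traceless blocks. By the semicircle law, $f(s)-\mu(f)-Pf(s)$ tends to zero in mean square. We have
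$$\mathbb E\|K^{1/2}s\|_2^2=\frac{\operatorname{Tr}K}{\kappa n^2}\le4,\qquad\|K^{-1}\|\le\frac1\gamma. \tag{13}$$
So we may replace $f(s)$ by $\mu(f)+Pf(s)$ in all three claims.

The law of $s$ is invariant under exchanging the blocks and under unitary (or orthogonal) conjugation of each block. Conjugation acts absolutely irreducibly on traceless self-adjoint matrices. Hence $\mathbb EPf(s)=0$, and Schur's lemma gives, for every operator $B$ on $\mathcal B$ and every Lipschitz function $g$,
$$\mathbb E(g(s),BPf(s))=\operatorname{av}(B)\;\mathbb E(Pg(s),Pf(s)),\qquad\operatorname{av}(B)=\frac{\operatorname{Tr}PBP}{b-q}.$$
The last expectation tends to $\mu(gf)-\mu(g)\mu(f)$.

Since $r^2=o(b)$, Lemma 8 and eigenvalue interlacing give
$$\sqrt{2\theta}-o(1)\le\operatorname{av}(K^{1/2})=O(1),\qquad\operatorname{av}(K^{-1})\le\frac1{2\theta}+o(1).$$
The non-zero eigenvalues of $K$ have mean at most $2+o(1)$, so Jensen's inequality gives $\operatorname{av}(K^{-1/2})\ge2^{-1/2}-o(1)$. The claims follow, because $\mu(\xi f)\ge0$ in part 1 and $\mu(\xi f)\le0$ in part 2. ∎

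### 6.2 Proof of Theorem 2

Watrous' semidefinite program [10] states that $\|X\|_\square$ is the maximum of $\operatorname{Re}\operatorname{Tr}Z^*X$ subject to
$$\begin{pmatrix}1\otimes\rho_1&Z\\Z^*&1\otimes\rho_2\end{pmatrix}\succeq0,\qquad\operatorname{Tr}\rho_1=\operatorname{Tr}\rho_2=n .$$
The trace conditions may be relaxed to $\operatorname{Tr}\rho_1+\operatorname{Tr}\rho_2=2n$. Indeed, a rescaling $(\rho_1,\rho_2)\mapsto(t\rho_1,\rho_2/t)$ equalizes the traces without increasing their sum, and one can then add multiples of the identity.

For real $X$, we can average a feasible point with its complex conjugate. For Hermitian $X$, we can average $(\rho_1,Z,\rho_2)$ with $(\rho_2,Z^*,\rho_1)$. In all three models, therefore,
$$q\|X\|_\square=\max\{\langle Z,\hat X\rangle:\ Z\in\mathcal E,\ R\in\mathcal B,\ -R\preceq Z\preceq R,\ \tau(R)=1\}. \tag{14}$$
The feasible $Z$ form a compact convex set. So the maximizers form the subdifferential, and they generate $\mathscr D_\square^\circ$.

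*Part 2.* If $X$ is extremal and $(Z,R)$ is feasible, Eq. (1) gives $\langle R,|\hat X|\rangle=q\|X\|_\square$. Writing $\hat X_\pm\succeq0$ for the positive and negative parts of $\hat X$, we obtain
$$q\|X\|_\square-\langle Z,\hat X\rangle=\langle R-Z,\hat X_+\rangle+\langle R+Z,\hat X_-\rangle .$$
This vanishes exactly when $(R\mp Z)\Pi_\pm=0$, that is, when $Z\Pi=RS$. This proves Eq. (2). The same argument with $n=1$ shows that, for any $X\ne0$, the cone $\mathscr D_*^\circ$ is given by Eq. (2) with $R$ restricted to scalars.

*Part 1.* If $X$ is extremal, the inclusion follows from $\|\cdot\|_*\le\|\cdot\|_\square$. Conversely, the inclusion implies $\mathscr D_*^\circ\subset\mathscr D_\square^\circ$. Extend $S$ to a unitary $\tilde S\in\mathcal E$ with $\tilde S\Pi=S$. Then $\tilde S\in\mathscr D_*^\circ$, so $\tilde S=tZ$ for some $t>0$ and some maximizer $(Z,R)$ in Eq. (14).

From $\pm\tilde S\preceq tR$ we get $qd=\operatorname{Tr}|\tilde S|\le t\,qd$, so $t\ge1$. Hence
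$$q\|X\|_*=\langle\tilde S,\hat X\rangle=tq\|X\|_\square\ge q\|X\|_\square ,$$
and $X$ is extremal.

*Part 3.* If $\dim\mathcal L=1$, every $R$ in Eq. (2) is a scalar by Eq. (8), so the polar cones agree.

Otherwise, pick a non-scalar $R_0\in\mathcal L$ and put $R=1+\varepsilon R_0$ and $Z=\Lambda R$. The operator $R\mp Z$ vanishes on the range of $\Pi_\pm$. On the orthogonal complement it tends to $1\mp S\succeq1$ as $\varepsilon\to0$. So $Z\in\mathscr D_\square^\circ$ for small $\varepsilon>0$. Since $\Lambda$ is injective by Lemma 8, $Z\notin\mathscr D_*^\circ$. The distance to $\mathscr D_\square^\circ$ is then at most the distance to $\mathscr D_*^\circ$ everywhere, and strictly smaller near $Z$. Thus $\delta_\square<\delta_*$.

If $X\succeq0$, then $\mathcal L$ contains all $R$ with equal blocks. For general $X$ and $q=1$, the space $\mathcal L$ is defined by $\Pi_+R\Pi_-=0$, which is at most $r^2/2$ real conditions. For $q=2$ and a reduced singular value decomposition $X=U\Sigma V^*$, it is defined by the equation $U^*(1\otimes\rho_1)U=V^*(1\otimes\rho_2)V$ between self-adjoint $r\times r$ matrices. In both cases $\dim\mathcal L\ge b/2>1$ if $r\le n$ and $n\ge2$. ∎

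The case $\dim\mathcal L=1$ does occur for $n\ge2$. An example is the swap operator for $N=n$.

### 6.3 Proof of Theorem 3: upper bound

Let $u,\bar u,c,a,\nu$ be given by Lemma 7 for the parameter $\theta_0\gamma_0$, and fix $0<\varepsilon<1$. Put
$$h=u(s)-\bar u,\qquad I=[\tfrac23-\bar u,\ 2-\bar u].$$
The spectrum of $h$ lies in $I$, and $[-\frac13,\frac13]\subset I\subset[-1,1]$.

We would like to take $R=\sqrt d\,(a+h)$, but this need not lie in $\mathcal L$, and an orthogonal projection could destroy the spectral bounds. The next lemma supplies a substitute for $h$.

**Lemma 11** (Rounding). *With probability tending to one, there is a $z\in\mathcal L_0$ with*
$$\operatorname{spec}z\subset I,\qquad\|z-h\|_2\le5\varepsilon,\qquad\tau(Tz^2)^{1/2}\le\sqrt\nu+2\varepsilon. \tag{15}$$

*Proof.* If $\gamma_0=0$, then $h=0$ and we take $z=0$. Let $\gamma_0>0$, and let $\mathcal C\subset\mathcal B$ be the compact convex set defined by Eq. (15).

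Fix $w\in\mathcal L_0^\perp$ with $\tau(|w|)=1$. Let $F\in\mathcal B$ project onto the intersection of the spectral subspaces $\{|w|\le\varepsilon^{-2}\}$ and $\{T\le\varepsilon^{-2}\}$. Markov's inequality gives $\tau(1-F)\le2\varepsilon^2$. Put
$$z_w=(1-\varepsilon)FhF-\tfrac\varepsilon3\operatorname{sign}(w).$$
This is a convex combination of two operators with spectrum in $I$. Moreover, $\|h-FhF\|_2\le2\sqrt2\,\varepsilon$, so $\|z_w-h\|_2\le5\varepsilon$.

The quantities $\tau(FwFh)$ and $\tau(FTFh^2)$ are $2\varepsilon^{-2}$-Lipschitz functions of $s$. By invariance, $\mathbb Eh$ and $\mathbb Eh^2$ are scalars, and they tend to $0$ and $\nu$. So the two quantities have means at most $o(1)$ and $\nu+o(1)$, uniformly in $w$. By Gaussian concentration there is a $C_\varepsilon>0$ such that, for large $n$ and with probability at least $1-2e^{-C_\varepsilon n^2}$,
$$\tau(FwFh)\le\varepsilon/6,\qquad\tau(FTFh^2)\le\nu+\varepsilon^2 .$$
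On this event $(w,z_w)\le-\varepsilon/6$. Also $\tau(T(FhF)^2)\le\tau(FTFh^2)$, so the triangle inequality for the norm $\tau(Tz^2)^{1/2}$ gives $z_w\in\mathcal C$.

The unit sphere of $\mathcal L_0^\perp$ in the norm $\tau(|\cdot|)$ has an $\varepsilon/10$-net of size at most $(30/\varepsilon)^{2r^2}=e^{o(n^2)}$. With probability tending to one, the event above holds at all points of the net. Elements of $\mathcal C$ have spectral norm at most one. So for every $w$ on the sphere, some $z\in\mathcal C$ satisfies $(w,z)\le-\varepsilon/6+\varepsilon/10<0$.

If $\mathcal C$ were disjoint from $\mathcal L_0$, the separation theorem would give a $w\in\mathcal L_0^\perp$ with $(w,z)>0$ on all of $\mathcal C$. This is a contradiction. ∎

Let $z$ be the point of $\mathcal C\cap\mathcal L_0$ closest to the origin, and let $z=0$ if this set is empty. Then $z$ is a function of $s$. Define
$$a'=a+20\varepsilon,\qquad x=a'+z,\qquad R=\sqrt d\,x,\qquad Z=\Lambda R+\Pi^\perp G\Pi^\perp .$$

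**Feasibility.** We show that $Z\in\mathscr D_\square^\circ$ with probability tending to one. Eq. (8) gives $Z\Pi=RS$. Since $\Pi z\Pi=0$, we have $\Lambda x=a'S+zS+Sz$. Completing the square gives
$$\frac{R\mp Z}{\sqrt d}=2a'\Big(1+\frac z{a'}\Big)\Pi_\mp\Big(1+\frac z{a'}\Big)+\Pi^\perp\Big(x-\frac2{a'}z\Pi_\mp z\mp\frac G{\sqrt d}\Big)\Pi^\perp. \tag{16}$$
The first term is positive semidefinite. For the second, consider the block diagonal operator
$$Y=\bar u+z-\frac2{a'}z\Pi z\ \succeq\ \bar u+z-z^2\ \succeq\ \frac13,$$
where the inequalities use Lemma 7.

On the event of Lemma 11, $\|(\bar u+z)^{-1}-u(s)^{-1}\|_2\le\frac94\cdot5\varepsilon$. So the normalized traces of corresponding blocks of these two inverses differ by at most $16\varepsilon$. Those of $u(s)^{-1}$ tend to $c$ in probability. Each block of $Y^{-1}-(\bar u+z)^{-1}$ has rank at most $r$ and norm at most $3$. Hence, with probability tending to one, each block of $Y^{-1}$ has trace at most $(c+17\varepsilon)d$.

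Given $s$, the operator $\Pi^\perp G\Pi^\perp$ has the law of the compression of an independent copy of $G$. Lemma 9 therefore gives, with probability tending to one,
$$\pm\Pi^\perp\frac{G}{\sqrt d}\Pi^\perp\preceq\Pi^\perp(Y+c+20\varepsilon)\Pi^\perp=\Pi^\perp\Big(x-\frac2{a'}z\Pi z\Big)\Pi^\perp .$$
As $\Pi_\mp\preceq\Pi$, the second term in Eq. (16) is then positive semidefinite as well.

**Distance.** Put $\Delta=\|G-Z\|_F=\|P_{\mathcal T}G-\Lambda R\|_F$. By Eqs. (9) and (12),
$$\frac{\mathbb E\Delta^2}{qrd}=2-\frac rd+a'^2+2\,\mathbb E\tau(Tz^2)-2\sqrt\gamma\;\mathbb E(s,K^{1/2}z).$$
We have $\mathbb E\|z-h\|_2^2\le25\varepsilon^2+o(1)$. By the first bound in Eq. (13), replacing $z$ by $h$ in the last term costs $O(\varepsilon)+o(1)$. Eq. (15) and part 1 of Lemma 10 now give
$$\frac{\mathbb E\Delta^2}{qrd}\le2+a^2+2\nu-2\sqrt{2\theta_0\gamma_0}\,\mu(\xi u)+O(\varepsilon)+o(1)=\varphi(\theta_0\gamma_0)+O(\varepsilon)+o(1).$$
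Applying Eq. (11) and letting $\varepsilon\to0$ proves the upper bound for $\delta_\square$, and hence for $\delta_{\rm CPT}$. ∎

### 6.4 Proof of Theorem 3: lower bound

Consider the cone
$$\mathcal N=\{Z\in\mathcal E:\ Z\preceq R\text{ and }Z\Pi=RS\text{ for some }R\in\mathcal B\}.$$
It contains $\mathscr D_\square^\circ$. For $X\in\mathrm{CPT}$ in the Hermitian model, it also contains the polar of the cone generated by $\mathrm{CPT}-X$. Indeed, suppose that $X$ maximizes $\langle Z,\cdot\rangle$ over $\mathrm{CPT}$. The point $1/N$ is strictly feasible, so semidefinite duality gives an $R\succeq Z$ with $\langle R-Z,X\rangle=0$. This means $Z\Pi=R\Pi=RS$.

By Eq. (10), it therefore suffices to bound $\mathbb E\operatorname{dist}^2(G,\mathcal N)$ from below. In this subsection $a,c,\omega$ are given by Lemma 7 for the parameter $\gamma_0$. Either $n\to\infty$ or $\omega$ is constant. In both cases, the normalized block traces of $\omega(s)$ and $\omega(s)^{1/2}$ tend to $a$ and $\sqrt a\,c$ in mean square.

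**Lemma 12** (A positive operator with prescribed partial trace). *There is a random operator $\Omega\succeq0$ on $\mathcal H$ with*
$$\mathrm D\Omega=\omega(s)/n,\qquad\mathbb E\|\Omega\|_F^2=o(1/r),\qquad\mathbb E\langle G,\Omega\rangle=(2ac+o(1))\,q\sqrt d .$$

*Proof.* Put $L=\lfloor(d/r)^{1/3}\rfloor$, $k=rL$ and $A=d^{-1/2}\omega(s)^{1/2}$. Then $L\to\infty$ and $kL=o(d)$. Block indices are read modulo $q$, and standard Gaussian vectors are normalized by $\mathbb Egg^*=1$.

*Step 1: the iteration.* For $j\le qkL$ we construct standard Gaussian vectors $g_j\in\mathcal H_j$ and put $v_j=Ag_j$. Let $E_j$ project onto the span of the range of $\Pi$ and $v_1,\dots,v_j$. It is block diagonal and has rank $o(d)$. Let $\mathcal F_j$ be the $\sigma$-algebra generated by $s$, $g_1,\dots,g_j$ and $GE_{j-1}$.

We maintain the following property: given $\mathcal F_j$, the operator $E_{j-1}^\perp GE_{j-1}^\perp$ has the law of the compression of an independent copy of $G$. This holds for $j=1$ if $g_1$ is chosen independently of $(G,s)$.

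Suppose it holds for $j$. Let $\ell_j=\|E_{j-1}^\perp v_j\|_F$, which is positive almost surely, and let $e_j=E_{j-1}^\perp v_j/\ell_j\in\mathcal H_j$. Given $\mathcal F_j$, the three objects
$$e_j^*Ge_j,\qquad E_j^\perp Ge_j,\qquad E_j^\perp GE_j^\perp$$
are independent centred Gaussians. The second is a standard Gaussian vector in $E_j^\perp\mathcal H_{j+1}$. We add to it a new independent standard Gaussian vector in $E_j\mathcal H_{j+1}$ and call the sum $g_{j+1}$.

Then $g_{j+1}$ is standard Gaussian and independent of $\mathcal F_j$. Passing to $\mathcal F_{j+1}$ reveals only the first two objects and the new vector, so the property holds for $j+1$.

*Step 2: matrix elements.* All estimates in this step are uniform in $j$. Since $g_j$ is independent of $(s,E_{j-1})$ and $A^2\preceq5/d$, we have
$$\mathbb E\|E_{j-1}v_j\|_F^2=o(1),\qquad\mathbb E\|v_j\|_F^4=O(1),$$
and $\ell_j\to\sqrt a$ in mean square.

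The vector $Gv_j$ is $\mathcal F_{j+1}$-measurable, so $\mathbb E\,v_i^*Gv_j=0$ for $i\ge j+2$. For $i=j+1$, write
$$Gv_j=\big(GE_{j-1}v_j+\ell_jE_{j-1}Ge_j\big)+\ell_j(e_j^*Ge_j)e_j+\ell_jE_j^\perp g_{j+1}.$$
The bracket is $\mathcal F_j$-measurable, and the middle term is conditionally independent of $g_{j+1}$. Only the last term contributes, which gives
$$\mathbb E\,v_{j+1}^*Gv_j=\mathbb E\big[\ell_j\operatorname{Tr}\big(AE_j^\perp|_{\mathcal H_{j+1}}\big)\big]=(ac+o(1))\sqrt d .$$

Finally, $v_j^*Gv_j$ differs from the centred variable $\ell_j^2\,e_j^*Ge_j$ by at most $2\|G\|\,\|v_j\|_F\|E_{j-1}v_j\|_F$. Since $\mathbb E\|G\|^4=O(d^2)$, Hölder's inequality gives $\mathbb E\,v_j^*Gv_j=o(\sqrt d)$.

*Step 3: averaging.* Split the indices into $k$ consecutive runs of length $qL$. Let $w_i$ be $L^{-1/2}$ times the sum of the $v_j$ in run $i$, and put
$$\Omega_0=\frac1k\sum_{i=1}^kw_iw_i^* .$$
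Each run has $qL-1$ adjacent pairs, so Step 2 gives $\mathbb E\langle G,\Omega_0\rangle=(2ac+o(1))q\sqrt d$.

The vectors $A^{-1}w_i$ are independent standard Gaussian vectors in $\mathcal H$, and they are independent of $s$. It follows that
$$\mathbb E\|\Omega_0\|_F^2\le k^{-1}\mathbb E\|w_1\|_F^4+\mathbb E\operatorname{Tr}A^4=O(1/k+1/d)=o(1/r).$$
It also follows that $\mathrm D\Omega_0=n^{-1}\omega(s)^{1/2}M\omega(s)^{1/2}$, where each block of $M$ is the sample covariance of $kN$ standard Gaussian vectors in dimension $n$. Since $n/(kN)=\gamma/L\to0$, the usual singular value bounds for Gaussian matrices give $\mathbb E\|M-1\|^2\to0$.

*Step 4: correcting the partial trace.* Put $\zeta=\max(1,\|M\|)$ and
$$\Omega=\frac{\Omega_0}\zeta+\frac1d\,\omega(s)^{1/2}\Big(1-\frac M\zeta\Big)\omega(s)^{1/2}.$$
Then $\Omega\succeq0$, $\mathrm D\Omega=\omega(s)/n$ and $\|\Omega\|_F\le\|\Omega_0\|_F+O(d^{-1/2})$. We have $\operatorname{Tr}\Omega_0\le5q\zeta$ and $\|1-M/\zeta\|\le2\|M-1\|$. Hence $\|\Omega-\Omega_0\|_*\le15q\|M-1\|$, and so $\mathbb E|\langle G,\Omega-\Omega_0\rangle|=o(\sqrt d)$. ∎

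Let $G_0$ be the projection of $G$ onto the orthogonal complement of $\Lambda\mathcal L$ in $\mathcal T$. Since $\gamma/n\to0$,
$$\frac{\mathbb E\|G_0\|_F^2}{qrd}\ge\frac{\kappa r(2d-r)-b}{\kappa rd}=2-\gamma-o(1).$$
Let $P_{\mathcal E}$ be the orthogonal projection onto $\mathcal E$, and define
$$H=G_0+\theta\sqrt d\,\big(r\,P_{\mathcal E}\Omega-\Lambda K^{-1}\omega(s)\big).$$

Take any $Z\in\mathcal N$ with multiplier $R$. Then $R\in\mathcal L$ and $P_{\mathcal T}Z=\Lambda R$ by Eq. (8). Therefore
$$\langle Z,G_0\rangle=0,\qquad\langle Z,\Lambda K^{-1}\omega(s)\rangle=qr\,(R,\omega(s)),\qquad\langle Z,\Omega\rangle\le\langle R,\Omega\rangle=q\,(R,\omega(s)).$$
So $\langle Z,H\rangle\le0$, and
$$\|G-Z\|_F^2\ge2\langle G-Z,H\rangle-\|H\|_F^2\ge2\langle G,H\rangle-\|H\|_F^2 .$$

By Lemma 12, the summand of $H$ that contains $\Omega$ has mean square norm $o(rd)$. The other two summands are orthogonal to each other and have mean square norm $O(rd)$. Using Eq. (12) and Lemma 12, we find
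$$\frac{\mathbb E\operatorname{dist}^2(G,\mathcal N)}{qrd}\ge2-\gamma+\theta\Big[4ac-2\sqrt\gamma\;\mathbb E(s,K^{-1/2}\omega(s))-\theta\,\mathbb E(\omega(s),K^{-1}\omega(s))\Big]-o(1).$$
The function $\omega$ is non-increasing. By parts 2 and 3 of Lemma 10 and by Eq. (7), the bracket is at least $\varphi(\gamma_0)-2+\gamma_0-o(1)$. This is the lower bound in Eq. (6), for both $\delta_\square$ and $\delta_{\rm CPT}$. ∎

### 6.5 Proof of Theorem 5

The lower bound follows from Corollary 4. For the upper bound, fix $0<\varepsilon<1$. Eventually $\operatorname{rank}E\le\varepsilon n$ and $\operatorname{rank}(X(1\otimes E^\perp))\le\varepsilon r$. In each block put
$$Y=\varepsilon^{1/2}E+\varepsilon^{-1/4}E^\perp,\qquad R=\sqrt d\,(Y+3\varepsilon^{1/4}).$$
Then $\tau(Y^{-1})\le2\varepsilon^{1/4}$, so Lemma 9 gives $\pm G\preceq R$ with probability tending to one.

The operator $R$ commutes with $\hat X$. Hence $Z=RS+\Pi^\perp G\Pi^\perp$ lies in $\mathcal E$ and satisfies $Z\Pi=RS$. On the event above,
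$$R\mp Z=2R\Pi_\mp+\Pi^\perp(R\mp G)\Pi^\perp\succeq0,$$
so $Z\in\mathscr D_\square^\circ$.

We have $R^2\preceq16d\,(\varepsilon^{1/2}E+\varepsilon^{-1/2}E^\perp)$, which gives
$$\mathbb E\|G-Z\|_F^2\le2qrd+\operatorname{Tr}(R^2\Pi)\le(2+32\sqrt\varepsilon)\,qrd .$$
Eq. (11) and the limit $\varepsilon\to0$ finish the proof. ∎

## 7 Discussion and outlook

**Unbalanced operators.** We have found the exact constant when $\theta\to1$ and when the rank is localized. For other extremal operators, Eq. (6) gives only upper and lower bounds. We do not know whether $\delta_\square$ and $\delta_{\rm CPT}$ agree to leading order for every channel of low Kraus rank.

**Other measurements.** Theorem 2 does not depend on the measurement map. The thresholds, however, are proved for a fixed signal and Gaussian measurements. Sharp constants for the structured measurements of Refs. [1, 5], and for uniform recovery, remain open.

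**Finite dimensions.** We have not tracked the rate of convergence in Theorem 3. When $r$ is comparable to $d$, Theorem 2 decides whether there is a gain but does not quantify it.

## Appendix: the function $\varphi$

Write $\lambda=\sqrt{2\gamma}$, and let $\Phi(u)$ be the expression in braces in Eq. (4). It is convex in $u$.

*Proof of Lemma 7.* For $a\in[2,5]$ and $p\in\mathbb R$, the equation $2u-a/u^2=p+\lambda\xi$ has a unique positive solution $u(\xi)$. It satisfies $0\le u'\le\lambda/2\le1/\sqrt2$, and it increases from $0$ to $\infty$ with $p$. So there is a unique $p$, continuous in $a$, for which $\mu(u^{-2})=1$.

For this $p$ we have $c\le1\le\bar u$ and $\bar uc\ge1$. The function $u$ takes the value $1$, so $\bar u\le1+2\sqrt2$. Hence $2\le\bar u+c<5$, and the intermediate value theorem gives an $a$ with $a=\bar u+c$. Averaging the equation shows that $p=2\bar u-a$, that is,
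$$a(1-u^{-2})+2(u-\bar u)=\lambda\xi. \tag{17}$$
This says that the first variation of $\Phi$ vanishes at $u$, so $u$ is a minimizer. For $\lambda=0$ it is the constant $1$.

Multiplying Eq. (17) by $u$ and averaging gives
$$\bar u^2-c^2+2\nu=\lambda\,\mu(\xi u)\le\sqrt{2\nu}. \tag{18}$$
Therefore $\bar u^2\le c^2+\frac14\le\frac54$, so $\bar u\le1.12$ and $2\le a\le2.12$.

The left side of Eq. (17) is increasing in the value of $u$. It is below $-3$ at $u=\frac23$ and above $3$ at $u=2$, whereas $|\lambda\xi|\le2\sqrt2$. So $u$ takes values in $[\frac23,2]$, and $\omega\le5$. The concave function $x-(x-\bar u)^2$ exceeds $\frac13$ at both ends of this interval.

The formulas for $\mu(\omega)$ and $\mu(\sqrt\omega)$ are immediate. Eq. (17) reads $\omega-a=2(u-\bar u)-\lambda\xi$. Substituting this shows that the left side of Eq. (7) equals $4ac-a^2-2\nu+\gamma$. Since $\bar u^2-c^2=a^2-2ac$, Eq. (18) gives $\varphi(\gamma)=2+4ac-a^2-2\nu$. This proves Eq. (7). ∎

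*Proof of continuity and of Eq. (5).* For every real $\lambda$ and every $u$,
$$\Phi(u)\ge6+2\operatorname{Var}(u)-2|\lambda|\sqrt{\operatorname{Var}(u)}\ge6-\lambda^2/2.$$
So $\varphi(\gamma)\ge6-\gamma$. The infimum of $\Phi$ is a finite concave function of $\lambda\in\mathbb R$, so $\varphi$ is continuous.

For the upper bounds, take $u=\alpha/(1-\beta\xi+\beta^2)$ with $\alpha>0$ and $0\le\beta<1$. In the orthonormal Chebyshev basis of the semicircle law, this function has coefficients $\alpha\beta^j$. Hence
$$\Phi(u)=2+\Big(\alpha+\frac{1+\beta^2}\alpha\Big)^2+\frac{2\alpha^2\beta^2}{1-\beta^2}-2\lambda\alpha\beta .$$
For $\gamma=1$, $\alpha=1.085$ and $\beta=0.24$, this is less than $5.64995$.

For general $\gamma$, choose $\alpha=1+\beta^2$ and $\alpha\beta=\lambda/6$, so that $\beta<\frac14$. The two middle terms then sum to at most $4+6\alpha^2\beta^2$; after clearing denominators, this reduces to $7\beta^2+6\beta^4\le5$. Thus $\varphi(\gamma)\le6-\lambda^2/6=6-\gamma/3$.

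For the lower bound on $\varphi(1)$, let $u>0$ and $f\ge0$ be arbitrary continuous functions, and put $x=u+\mu(1/u)$. Then
$$\begin{aligned}\Phi(u)-2+\gamma&=\mu(x)^2+2\operatorname{Var}(x-\lambda\xi/2)\\&\ge2\mu(fx)-\lambda\mu(\xi f)-\mu(f)^2-\tfrac12\operatorname{Var}(f).\end{aligned}$$
Moreover, $\mu(fx)=\mu\big(fu+\mu(f)/u\big)\ge2\sqrt{\mu(f)}\,\mu(\sqrt f)$. Taking $f=\alpha(1-\beta\xi)^2$ with $0\le\beta\le\frac12$ and optimizing over $\alpha$ yields
$$\varphi(\gamma)\ge2-\gamma+\frac{\big(2\sqrt{1+\beta^2}+\lambda\beta\big)^2}{1+4\beta^2+\frac32\beta^4}.$$
For $\gamma=1$ and $\beta=0.23$, the right side exceeds $5.6491$. ∎
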